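\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bX}{\mathbb X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\inr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Minimax rates for linear regression with unknown covariance at every noise level, via feature space decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
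\maketitle

\begin{abstract}
We determine how well a Gaussian linear model can be learned when the covariance of the design is unknown, for every spectrum and every noise level, including zero. We apply the Feature Space Decomposition (FSD) method of \cite{LLS25} to the square of the covariance. The resulting rate has two classical terms and a third one, the price of not knowing the eigenvectors, which no estimator can avoid. Principal component regression on a cross-Gram matrix attains this rate with no tuning parameter. It is locally minimax among all estimators, up to absolute constants in the risk, the sample size and the spectral scale. At low noise it matches every rotation-equivariant algorithm on every instance, given a constant factor more data. This answers a question of Wu, Bartlett, Kakade, Lee and Yu. For eigenvalues $j^{-\alpha}$ with $\alpha>1/2$, smoothness $s$ and noise level $\sigma_\xi\le1$, the minimax risk is of order $(\sigma_\xi^2/N)^{\alpha s/(\alpha s+1)}+\sigma_\xi^{2-1/\alpha}/N+N^{-\alpha(s\wedge2)}$.
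\end{abstract}

\section{Introduction}\label{sec:intro}

We study the linear model
\[
y=\bX\beta^*+\xi ,
\]
where the rows $X_1,\dots,X_N$ of $\bX\in\bR^{N\times p}$ are independent $\cN(0,\Sigma)$ vectors and $\xi\sim\cN(0,\sigma_\xi^2I_N)$ is independent of $\bX$. We write $\Sigma=\sum_j\sigma_je_j\otimes e_j$ with $\sigma_1\ge\dots\ge\sigma_p>0$. Neither $\Sigma$ nor $\sigma_\xi$ is known. The dimension $p$ is arbitrary and $\sigma_\xi=0$ is allowed. The risk of an estimator $\tilde\beta$ on the problem $(\Sigma,\beta^*,\sigma_\xi)$ is
\[
\cE_N(\tilde\beta)=\bE\|\Sigma^{1/2}(\tilde\beta-\beta^*)\|^2 .
\]
We want the smallest order of risk that can be achieved, and an estimator that achieves it.

\paragraph{Equivariant algorithms.} The usual methods for this problem have no preferred basis.

\begin{Definition}
An estimator is \emph{equivariant} if $\tilde\beta(\bX O^\top,y)=O\tilde\beta(\bX,y)$ for every orthogonal matrix $O$.
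\end{Definition}

\begin{Example}
\textbf{Spectral methods} are the estimators $N^{-1}\varphi(\hat\Sigma)\bX^\top y$, where $\hat\Sigma=\bX^\top\bX/N$. The filter $\varphi$ may depend on the eigenvalues of $\hat\Sigma$, and $\psi(x)=1-x\varphi(x)$ is the residual function. We call the method a \emph{shrinkage method} if $0\le\psi\le1$ on the spectrum of $\hat\Sigma$. Ridge regression, gradient flow, gradient descent (GD) with small steps and principal component regression (PCR) are shrinkage methods.

\textbf{Other equivariant algorithms} include ridge regression with a negative penalty, partial least squares, and stochastic gradient descent (SGD) started at zero, with any number of passes, any step sizes and any momentum.
\end{Example}

For a fixed noise level and $N\to\infty$, the minimax rates under source and capacity conditions are classical, and spectral methods attain them \cite{CDV07,BM18}. When the design distribution and an elliptical constraint are given, sharp rates are known at all noise levels \cite{PWX24}. Faster rates at low noise have been derived for particular algorithms \cite{JCO19,BBG20,CLKZ21,Kah26}.

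A more recent line of work compares algorithms instance by instance. Lecu\'e, Li and Shang \cite{LLS25} order spectral methods through matching upper and lower bounds. Wu et al.\ \cite{WBK26} show that GD dominates ridge regression but is incomparable with SGD. Kim et al.\ \cite{KFB26} show that PCR dominates all monotone spectral filters. These results identify the best member of a given family, and leave open how far that member is from the best estimator.

The distance can be large. Wu et al.\ give a noiseless problem on which the minimum norm interpolator is polynomially worse than SGD, and a negative ridge penalty is known to help in similar situations \cite{TB23}. In a remark following their example, they leave open the problem of finding the optimal algorithms for noiseless and low-noise linear regression.

\begin{framed}\centering
Our objective is to find, for every spectrum and every noise level, the best risk that any estimator can achieve without knowing the eigenvectors of $\Sigma$, and to attain it with a single estimator.
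\end{framed}

\subsection{Structure of this paper and Notation}
Section~\ref{sec:FSD} describes the decomposition and the estimator. Section~\ref{sec:main} states the main results. Section~\ref{sec:cons} treats dominance and the saturation effect, and Section~\ref{sec:concl} lists what remains open. The proofs occupy Sections~\ref{sec:upper} to~\ref{sec:aux}.

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if both $a\lesssim b$ and $b\lesssim a$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. For a symmetric matrix $M$, we write $M_u=M+uI$, and $\mathbf 1(M>v)$ is the projector onto the eigenvectors with eigenvalue above $v$. Coordinates refer to the basis $(e_j)$. Throughout, $\theta=\Sigma^{1/2}\beta^*$.

\section{The Feature Space Decomposition of the squared covariance}\label{sec:FSD}

The FSD method, as used in \cite{LLS25}, fixes a level $\lambda$ and splits $\bR^p=V_J\oplus V_{J^c}$, where $J=\{j:\sigma_j>\lambda\}$ and $V_J=\Span(e_j:j\in J)$. The signal is estimated on $V_J$ and given up on $V_{J^c}$. The main control on the design is a change-of-norm estimate, that is, a bound on $\|\Sigma_\lambda^{-1/2}(\hat\Sigma-\Sigma)\Sigma_\lambda^{-1/2}\|$. This requires
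\[
d_1(\lambda)=\sum_j\min(1,\sigma_j/\lambda)
\]
to be smaller than $N$. It also leaves a remainder in the squared error, of order $\lambda^2\sum_{j\in J}\theta_j^2/\sigma_j^2$ times $d_1(\lambda)/N$.

We make two observations. The first is that $d_1$ can be replaced by the corresponding quantity for $\Sigma^2$. The directions in $V_{J^c}$ inflate the diagonal of the Gram matrix $\bX\bX^\top$, and this acts as an unwanted ridge penalty \cite{BLLT20,TB23}. Inner products between two independent samples have no such diagonal. The second observation is that, after this replacement, the remainder belongs to the problem: at the relevant level $\lambda$ it is a lower bound for every estimator.

\begin{Definition}[Cross PCR]\label{def:est}
Let $m=\lfloor N/4\rfloor$, $n=N-m$ and $q=m\wedge p$. Let $\bX_1$ consist of the first $m$ inputs, and let $(\bX_2,y_2)$ be the other $n$ observations. Take the singular value decomposition
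\[
G=\bX_2\bX_1^\top=\sum_{a=1}^q\hat s_a\,u_av_a^\top,\qquad \hat s_1\ge\dots\ge\hat s_q>0,
\]
and let $\Pi_k$ be the projector onto $\Span(u_1,\dots,u_k)$. Put $\hat s^2=\|y_2-\Pi_qy_2\|^2/(n-q)$. The estimator is
\[
\hat\beta=\bX_1^\top\sum_{a\le\hat k}\frac{\inr{u_a,y_2}}{\hat s_a}\,v_a,
\qquad\text{where }\hat k\in\operatorname*{argmin}_{1\le k\le q}\ \big\{\|y_2-\Pi_ky_2\|^2+8\hat s^2k\big\}.
\]
\end{Definition}

The ingredients are not new. Yata and Aoshima \cite{YA10} use the matrix $G$ to remove the bias of sample eigenvalues. With all $q$ components, $\hat\beta$ is Nystr\"om least squares with independent centres \cite{RCR15}. The rule for $\hat k$ is a variant of Mallows' $C_p$; see \cite{BM01}. What we add is that their combination is optimal.

\section{Main Results}\label{sec:main}

\begin{Definition}\label{def:rate}
For $\lambda\ge0$ let
\begin{align*}
k(\lambda)&=\#\{j:\sigma_j>\lambda\}, & d(\lambda)&=\sum_j\min(1,\sigma_j^2/\lambda^2),\\
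A(\lambda)&=\sum_{j:\,\sigma_j\le\lambda}\theta_j^2, & H(\lambda)&=\sum_j\theta_j^2\min(1,\lambda^2/\sigma_j^2),
\end{align*}
with $d(0)=d_1(0)=p$. Let $\lambda_N=\min\{\lambda\ge0:d(\lambda)\le N/8\}$. The \emph{rate} of the problem is
\begin{equation}\label{eq:rate}
r_N^2=\inf_{\lambda\ge\lambda_N}\Big\{A(4\lambda)+\sigma_\xi^2\,\frac{k(\lambda)\vee1}{N}+H(\lambda)\,\frac{d(\lambda)}{N}\Big\}.
\end{equation}
\end{Definition}

The functions $d$ and $H$ are continuous, $d$ is nonincreasing and $H$ is nondecreasing. We will often use that $k(\lambda)\le d(\lambda)$ and $A(4\lambda)\le16H(\lambda)$. The first two terms in \eqref{eq:rate} are the usual bias and variance. The third accounts for the error in the eigenvectors, and it does not vanish with the noise.

\begin{Theorem}[Main result -- upper bound]\label{th:upper}
For every problem $(\Sigma,\beta^*,\sigma_\xi)$ and every $N\ge1000$, we have $\cE_N(\hat\beta)\lesssim r_N^2$.
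\end{Theorem}

For the lower bound we reveal everything to the statistician except the eigenvectors. For a set $\Theta\subset\bR^p$, let
\[
R_N(\Theta)=\inf_{\tilde\beta}\ \sup_{O}\ \sup_{\beta\in\Theta}\ \big\{\text{risk of $\tilde\beta$ on the problem }(O\Sigma O^\top,O\beta,\sigma_\xi)\big\},
\]
where $O$ ranges over orthogonal matrices and $\tilde\beta$ over all estimators based on $N$ observations. The \emph{orbit risk} is $R^\orb_N=R_N(\{\beta^*\})$. An equivariant algorithm has constant risk on the orbit. Its risk on $(\Sigma,\beta^*,\sigma_\xi)$ is therefore at least $R^\orb_N$, even if its hyperparameters are tuned to that problem.

\begin{Theorem}[Main result -- lower bound]\label{th:lower}
Let $N\ge1$ and $\lambda>0$.
\begin{enumerate}
\item If $d(\lambda)\ge2N+2$, then
\[
R^\orb_N\ \ge\ \bE\min_{\beta\in\Span(X_1,\dots,X_N)}\|\Sigma^{1/2}(\beta-\beta^*)\|^2\ \ge\ \tfrac12H(\lambda).
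\]
\item If $H(\lambda)\le\sigma_\xi^2$, then $R^\orb_N\ge\frac1{24}H(\lambda)\min\big(1,(d(\lambda)-1)/N\big)$.
\end{enumerate}
\end{Theorem}

From now on $N\ge1000$ and $N_0=\lfloor N/32\rfloor$. The next result shows that the orbit risk accounts for everything in $r_N^2$ beyond the usual bias--variance trade-off.

\begin{Theorem}\label{th:match}
For every problem,
\[
r_N^2\lesssim R^\orb_{N_0}+b_N,\qquad\text{where }\ b_N=\inf_{\lambda\ge0}\Big\{A(4\lambda)+\sigma_\xi^2\min\Big(1,\frac{k(\lambda)\vee1}{N}\Big)\Big\}.
\]
\end{Theorem}

Write $A_\beta$ for the function $A$ associated with a signal $\beta$. The set
\[
\Theta(\beta^*)=\{\beta:\ A_\beta(\lambda)\le A_{\beta^*}(4\lambda)\text{ for all }\lambda\ge0\}
\]
contains $\beta^*$. It consists of the signals that are as well aligned with $\Sigma$ as $\beta^*$ is, up to a factor $4$ on the spectral axis.

\begin{Corollary}[Optimality]\label{cor:opt}\leavevmode
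\begin{enumerate}
\item \emph{Low noise.} If $\sigma_\xi^2\le H(\lambda_N)$, in particular if $\sigma_\xi=0$, then
$\cE_N(\hat\beta)\lesssim H(\lambda_N)\le2R^\orb_{N_0}$.
\item \emph{Any noise level.} If $\|\theta\|^2\ge\sigma_\xi^2/N$, then
$\cE_N(\hat\beta)\lesssim r_N^2\lesssim R_{N_0}(\Theta(\beta^*))$.
\item \emph{Source conditions.} Let $\phi:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\phi(4x)\le K\phi(x)$ for all $x$ and $\phi(\sigma_1)\ge\sigma_\xi^2/N$. Let $\Theta_\phi=\{\beta:\sum_j\sigma_j\beta_j^2/\phi(\sigma_j)\le1\}$. Then
\[
R_N(\Theta_\phi)\le\sup_{\beta^*\in\Theta_\phi}\cE_N(\hat\beta)\lesssim\sup_{\beta^*\in\Theta_\phi}r_N^2\lesssim K\,R_{N_0}(\Theta_\phi).
\]
\end{enumerate}
\end{Corollary}

The conditions involving $\sigma_\xi^2/N$ in items 2 and 3 only exclude cases in which the zero estimator is already minimax up to a constant.

\paragraph{Contribution to the comparison of algorithms.}
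Item 1 answers the question of \cite{WBK26} in terms of sample complexity. On every low-noise instance, $\hat\beta$ is within a constant of every equivariant algorithm that is tuned by an oracle and run on $N_0$ observations. For $\sigma_\xi=0$ this is fairly elementary, because least squares on the span of independent inputs suffices. Most of the work concerns the range between this regime and the classical one, which items 2 and 3 cover. There the benchmark is the set of all estimators, whereas in \cite{KFB26} it is the set of monotone filters. We know of no earlier lower bound for general estimators that contains the third term of \eqref{eq:rate}.

\section{Dominance, Shrinkage and the Saturation Effect}\label{sec:cons}

\subsection{Comparison with classical algorithms}
GD and SGD are incomparable \cite{WBK26}, but $\hat\beta$ dominates both, with no upper bound on the signal-to-noise ratio.

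\begin{Corollary}\label{cor:dom}
Assume that $\|\theta\|^2\ge\sigma_\xi^2/N$. Then $\cE_N(\hat\beta)\lesssim\cE_{N_0}(\tilde\beta)$ for each of the following estimators $\tilde\beta$.
\begin{enumerate}
\item Any spectral method such that, for some fixed $u>0$, we have $e^{-2x/u}\le\psi(x)\le u/(u+x)$ on the spectrum of $\hat\Sigma$. This covers ridge regression, gradient flow, and GD run for total time $1/u$ with steps at most $1/(2\|\hat\Sigma\|)$.
\item The last iterate of one-pass SGD started at zero, with any deterministic steps $0<\eta_i\le1/(2\sigma_1)$.
\end{enumerate}
\end{Corollary}

The converse fails for every shrinkage method, including PCR.

\begin{Proposition}\label{prop:shrink}
If $\lambda>0$ and $d_1(\lambda)\ge2N+2$, then every shrinkage method has $\cE_N\ge H(\lambda)/4$.
\end{Proposition}

A bound of this form is proved for GD in \cite{WBK26}; see \cite{KFB26} for lower bounds on general filters. The point here is the contrast between $d_1$ in Proposition~\ref{prop:shrink} and $d$ in Theorem~\ref{th:upper}.

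For example, take $\sigma_j=j^{-\alpha}$ with $1/2<\alpha\le1$, and take $p$ so large that $\Tr\Sigma\ge2N+2$. With $\lambda=1$, the proposition shows that every shrinkage method has risk at least $\|\theta\|^2/4$, for every signal. The same holds for one-pass SGD with steps at most $1/\Tr\Sigma$, because its mean is $(I-\prod_i(I-\eta_i\Sigma))\beta^*$. In contrast, $\hat\beta$ converges at the polynomial rate below.

\subsection{A saturation effect for all estimators}

\begin{Corollary}\label{cor:power}
Let $\sigma_j=j^{-\alpha}$ with $\alpha>1/2$. Let $p\ge2N+2$, $0\le\sigma_\xi\le1$, $s>0$ and $\Theta_s=\{\beta:\|\Sigma^{(1-s)/2}\beta\|\le1\}$. Then, with constants depending only on $\alpha$ and $s$,
\begin{equation}\label{eq:power}
R_N(\Theta_s)\asymp\sup_{\beta^*\in\Theta_s}\cE_N(\hat\beta)\asymp
\Big(\frac{\sigma_\xi^2}{N}\Big)^{\frac{\alpha s}{\alpha s+1}}+\frac{\sigma_\xi^{2-1/\alpha}}{N}+N^{-\alpha(s\wedge2)} .
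\end{equation}
\end{Corollary}

No factor is lost in the sample size here. For $s>2$ there are three regimes:
\begin{itemize}
\item if $\sigma_\xi\ge N^{-\alpha/(\alpha(s-2)+1)}$, the classical first term dominates;
\item if $N^{-\alpha}\le\sigma_\xi\le N^{-\alpha/(\alpha(s-2)+1)}$, the risk is of order $\sigma_\xi^{2-1/\alpha}/N$, whatever the value of $s$;
\item if $\sigma_\xi\le N^{-\alpha}$, the risk is of order $N^{-2\alpha}$.
\end{itemize}
Saturation at $s=2$ is usually attributed to the ridge filter, and noiseless ridge regression does exhibit the rate $N^{-\alpha(s\wedge2)}$ \cite{CLKZ21}. Corollary~\ref{cor:power} shows that at low noise every estimator saturates. The cause is the unknown eigenbasis. If $\Sigma$ were known, least squares on the leading coordinates would achieve $(\sigma_\xi^2/N)^{\alpha s/(\alpha s+1)}+N^{-\alpha s}$.

\section{Conclusions and Future Work}\label{sec:concl}
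Applied to $\Sigma^2$, the FSD method yields a rate that is attainable and that no estimator can improve. Three limitations remain.

First, for general spectra we compare $N$ observations with $N/32$. Some such loss is real for $\hat\beta$: if $N/4<p\le N$ and $\sigma_\xi=0$, ordinary least squares is exact and $\hat\beta$ is not.

Second, the factor $4$ on the spectral axis hides the fine structure of eigengaps. For this reason we do not claim that $\hat\beta$ dominates PCR on each instance at high noise. In that regime we prove local minimaxity and Corollary~\ref{cor:dom}.

Third, the design is Gaussian. It would be interesting to treat other designs, and to determine how the third term of \eqref{eq:rate} decreases when unlabelled inputs are available.

\section{Proof of the upper bound in Theorem~\ref{th:upper}}\label{sec:upper}

Let $Z_i=\bX_i\Sigma^{-1/2}$ for $i=1,2$. These are independent standard Gaussian matrices. Put
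\[
F=m^{-1/2}\Sigma Z_1^\top\in\bR^{p\times m},\qquad\text{so that}\qquad G=\sqrt m\,Z_2F .
\]
The range $U$ of $F$ has dimension $q$ almost surely. Define
\[
U_k=F\Span(v_1,\dots,v_k)\subset U,\qquad \Delta_k=\dist(\theta,U_k).
\]
Let $\omega_-$ and $\omega_+$ be the minimum and maximum of $\|Z_2x\|^2/n$ over unit vectors $x\in U$. Since $q\le n/3$, Lemma~\ref{lem:gauss} applied conditionally on $Z_1$ shows that $\omega_+^{1/2}$ and $\omega_-^{-1/2}$ are bounded in $L^{32}$.

\subsection{Risk decomposition}

\begin{Lemma}\label{lem:reduce}
For $1\le k\le q$, we have $\cE_N(\hat\beta)\lesssim\|\Delta_k\|_{L^4}^2+\sigma_\xi^2k/N$.
\end{Lemma}
\begin{proof}
Write $\theta=\theta_U+\theta_\perp$ with $\theta_U\in U$ and $\theta_\perp\perp U$. Let $\mathcal G$ be generated by $Z_1$ and the restriction of $Z_2$ to $U$. Given $\mathcal G$, the matrix $G$ is fixed and
\[
y_2=f+\eta,\qquad f=Z_2\theta_U\in\Span(u_1,\dots,u_q),\qquad \eta\sim\cN\big(0,(\sigma_\xi^2+\|\theta_\perp\|^2)I_n\big).
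\]
The vector $\hat\theta=\Sigma^{1/2}\hat\beta$ lies in $U$ and satisfies $Z_2\hat\theta=\Pi_{\hat k}y_2$. Hence
\[
\|\hat\theta-\theta\|^2\le\|\theta_\perp\|^2+\frac{\|\Pi_{\hat k}y_2-f\|^2}{n\omega_-}.
\]
The range of $\Pi_k$ is $Z_2U_k$, so $\|f-\Pi_kf\|^2\le n\omega_+\Delta_k^2$. Also $\|\theta_\perp\|\le\Delta_k$. Lemma~\ref{lem:select} now gives
\[
\bE\big[\|\hat\theta-\theta\|^2\,\big|\,\mathcal G\big]\lesssim\Big(1+\frac{1+\omega_+}{\omega_-}\Big)\Big(\Delta_k^2+\frac{\sigma_\xi^2k}{n}\Big).
\]
Take expectations and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The change-of-norm argument}
The next lemma is a weighted form of the Davis--Kahan argument \cite{DK70}; see \cite{JW20} for related relative bounds. It needs no eigengap, because it compares projectors at two different levels.

\begin{Lemma}\label{lem:leak}
Let $M$ and $\hat M$ be positive semidefinite and let $0<u\le v$. Assume that
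\[
\varepsilon=\|M_u^{-1/2}(\hat M-M)M_u^{-1/2}\|\le1/2 .
\]
Let $Q$ be an orthogonal projector that commutes with $\hat M$ and satisfies $\|\hat MQ\|\le v$. Let $P=\mathbf 1(M>2v)$. Then
\[
\|M_u^{1/2}Q\|\le2\sqrt v\qquad\text{and}\qquad\|QPM^{1/2}\|\le5\varepsilon\sqrt v .
\]
\end{Lemma}
\begin{proof}
We have $M_u\preceq2\hat M_u$, so $\|M_u^{1/2}Q\|^2\le2(v+u)\le4v$. Let $Y=QPM^{1/2}$. With inverses taken on the range of $P$,
\[
Y=\hat MQ\,Y\,M^{-1}P-Q(\hat M-M)PM^{-1/2}.
\]
The first term has norm at most $\|Y\|/2$. The second has norm at most
\[
\|QM_u^{1/2}\|\,\varepsilon\,\|M_u^{1/2}PM^{-1/2}\|\le2\sqrt v\,\varepsilon\sqrt{3/2}.\qedhere
\]
\end{proof}

\subsection{The estimation part}

\begin{Proposition}\label{prop:approx}
If $\lambda>0$ and $d(\lambda)\le N/8$, then $\|\Delta_{k(\lambda)}\|_{L^4}^2\lesssim A(4\lambda)+H(\lambda)d(\lambda)/N$.
\end{Proposition}
\begin{proof}
Write $k=k(\lambda)$, $d=d(\lambda)$, $J=\{1,\dots,k\}$ and $u=\lambda^2$. Let $\theta'=\mathbf 1(\Sigma>4\lambda)\theta$ and $g=\Sigma^{-1}\theta'$. Then
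\[
\Delta_k\le A(4\lambda)^{1/2}+\dist(\theta',U_k),\qquad \lambda^2\|g\|^2\le H(\lambda).
\]
We may assume that $\theta'\ne0$, and then $d\ge k\ge1$. Let $F_J$ and $F_{J^c}$ be the blocks of rows of $F$ indexed by $J$ and $J^c$. Consider the two pairs
\[
M=\Sigma^2,\quad\hat M=FF^\top\qquad\text{and}\qquad T=F^\top F,\quad\hat T=F^\top Z_2^\top Z_2F/n .
\]
Let $\varepsilon_1$ and $\varepsilon_2$ be the values of $\varepsilon$ in Lemma~\ref{lem:leak} for these pairs, with the present $u$. The leading eigenvectors of $\hat T$ are $v_1,\dots,v_k$. Let $Q_2$ be the projector onto their orthogonal complement, so that $F(I-Q_2)a\in U_k$ for every $a\in\bR^m$.

\smallskip\noindent\emph{Step 1: moments of $\varepsilon_1$ and $\varepsilon_2$.}
The matrix $\hat M$ is the empirical covariance of $m$ independent $\cN(0,M)$ vectors, and $\Tr(MM_u^{-1})\le d$. By Lemma~\ref{lem:gauss}, $\|\varepsilon_1\|_{L^{16}}\lesssim\sqrt{d/N}$.

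Given $Z_1$, the matrix $\hat T$ is the empirical covariance of $n$ independent $\cN(0,T)$ vectors. Since $F_J$ has rank at most $k$, the Eckart--Young theorem gives
\[
\Tr(TT_u^{-1})\le k+\|F_{J^c}\|_{HS}^2/u=k+\sum_{j>k}\frac{\sigma_j^2}{\lambda^2}\,\frac{\|Z_1e_j\|^2}{m}.
\]
By Minkowski's inequality, the right-hand side has $L^4$ norm $\lesssim d$. Also $\Tr(TT_u^{-1})\le m\le n$. Lemma~\ref{lem:gauss}, applied conditionally, yields $\|\varepsilon_2\|_{L^8}\lesssim\sqrt{d/N}$.

\smallskip\noindent\emph{Step 2: a bound on the event $\Omega=\{\varepsilon_1\vee\varepsilon_2\le1/4\}$.}
On $\Omega$ we have $\hat M\preceq\frac54M+\frac u4I$ and $\hat T\preceq\frac54T+\frac u4I$. The matrices $T$ and $\hat M$ have the same nonzero eigenvalues. So the $(k+1)$-th eigenvalue of $T$ is at most $3u/2$, and that of $\hat T$ is at most $3u$.

Apply Lemma~\ref{lem:leak} to $(M,\hat M)$ with $v=6u$ and $Q_1=\mathbf 1(\hat M\le6u)$. Since $g$ lies in the range of $\mathbf 1(M>12u)$ and $\theta'=M^{1/2}g$, we get
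\[
\|Q_1\theta'\|\lesssim\varepsilon_1\lambda\|g\| .
\]
Next, $(I-Q_1)\theta'=Fa$ for $a=F^\top\hat M^{-1}(I-Q_1)\theta'$, with the inverse taken on the range of $I-Q_1$. The vector $a$ lies in the range of $P_2=\mathbf 1(T>6u)$, and
\[
\|a\|^2=\inr{\theta',\hat M^{-1}(I-Q_1)\theta'}\le\tfrac76\inr{\theta',\hat M_u^{-1}\theta'}\le2\inr{\theta',M_u^{-1}\theta'}\le2\|g\|^2 .
\]
Now apply Lemma~\ref{lem:leak} to $(T,\hat T)$ with $v=3u$ and the projector $Q_2$:
\[
\|FQ_2a\|=\|T^{1/2}Q_2a\|\le\|T_u^{1/2}Q_2\|\,\|Q_2P_2T^{1/2}\|\,\|T^{-1/2}a\|\lesssim\varepsilon_2\lambda\|g\| .
\]
Since $\theta'-F(I-Q_2)a=Q_1\theta'+FQ_2a$, we conclude that $\dist(\theta',U_k)\lesssim(\varepsilon_1+\varepsilon_2)\lambda\|g\|$ on $\Omega$.

\smallskip\noindent\emph{Step 3: a bound that holds almost surely.}
Let $W$ consist of the first $k$ columns of $Z_1/\sqrt m$. Regard $g$ as a vector of $\bR^k$ and put $a'=W(W^\top W)^{-1}g$. Then $Fa'$ equals $\theta'$ on $J$ and $F_{J^c}a'$ on $J^c$, and $\|a'\|\le\|g\|/s_{\min}(W)$.

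The $(k+1)$-th singular value of $F$ is at most $\|F_{J^c}\|$, so that of $Z_2F/\sqrt n$ is at most $\omega_+^{1/2}\|F_{J^c}\|$. Hence
\[
\|FQ_2a'\|\le(n\omega_-)^{-1/2}\|Z_2FQ_2a'\|\le(\omega_+/\omega_-)^{1/2}\|F_{J^c}\|\,\|a'\| .
\]
Moreover $\|F_{J^c}\|^2\le(1+2\varepsilon_1)\lambda^2$. Comparing $\theta'$ with $F(I-Q_2)a'$ gives
\[
\dist(\theta',U_k)\le\Xi\,\lambda\|g\|,\qquad \Xi=\frac{\big(1+(\omega_+/\omega_-)^{1/2}\big)(1+2\varepsilon_1)^{1/2}}{s_{\min}(W)} .
\]
Since $k\le N/8\le2m/3$, Lemma~\ref{lem:gauss} and H\"older's inequality give $\|\Xi\|_{L^8}\lesssim1$.

\smallskip\noindent\emph{Step 4: conclusion.}
We have $\mathbf 1_{\Omega^c}\le4(\varepsilon_1+\varepsilon_2)$. Steps 2 and 3 therefore give
\[
\dist(\theta',U_k)\lesssim(1+\Xi)(\varepsilon_1+\varepsilon_2)H(\lambda)^{1/2}
\]
almost surely. By Step 1 and H\"older's inequality, the $L^4$ norm of this quantity is $\lesssim(H(\lambda)d/N)^{1/2}$.
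\end{proof}

\subsection{End of the proof of Theorem~\ref{th:upper}}
Let $\lambda\ge\lambda_N$. If $\lambda>0$, apply Lemma~\ref{lem:reduce} with $k=k(\lambda)\vee1\le q$, and then Proposition~\ref{prop:approx}, noting that $\Delta_k$ is nonincreasing in $k$. If $\lambda=0$, then $p\le N/8$, so $q=p$ and $\Delta_p=0$. Lemma~\ref{lem:reduce} with $k=p$ then suffices. \qed

\section{Proof of the lower bound in Theorem~\ref{th:lower}}\label{sec:lower}

Let $\tilde\beta$ be an estimator whose maximal risk over the orbit is $R<\infty$. Using the Haar probability measure, define
\[
\bar\beta(\bX,y)=\int O^\top\tilde\beta(\bX O^\top,y)\,dO ,
\]
and set $\bar\beta=0$ on the invariant set where the integral does not converge absolutely. This set is null because $R<\infty$. The estimator $\bar\beta$ is equivariant, and $\cE_N(\bar\beta)\le R$ by Jensen's inequality. It therefore suffices to bound $\cE:=\cE_N(\bar\beta)$ from below.

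\subsection{A lower bound from the span of the data}
Equivariance confines an estimator to the span of the inputs, a classical fact \cite{WV05}. Indeed, let $O$ be the identity on $\Span(X_1,\dots,X_N)$ and minus the identity on its orthogonal complement. Then $\bX O^\top=\bX$, so $\bar\beta=O\bar\beta$. This proves the first inequality in item 1.

The expected minimum in item 1 equals $\inr{\theta,\bE(I-\Pi)\theta}$, where $\Pi$ projects onto the span of the vectors $\Sigma^{1/2}X_i\sim\cN(0,\Sigma^2)$. Lemma~\ref{lem:proj} with $\mu_j=\sigma_j^2$ and $v=\lambda^2$ bounds it from below by
\[
\sum_j\theta_j^2\frac{\lambda^2}{\lambda^2+\sigma_j^2}\ge\frac{H(\lambda)}2 .
\]

\subsection{A lower bound from infinitesimal rotations}
For item 2 we use a Cram\'er--Rao inequality along the orbit. Wahl \cite{Wah21} used this device for principal subspaces. Here the labels also carry information on the rotation, and the direction of rotation must be adapted to the signal.

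Write $H=H(\lambda)$. We may assume that $H>0$, so that $\sigma_\xi>0$. We may also assume that $\cE<H/8$, since otherwise there is nothing to prove. Put
\[
h_j=\min(1,\lambda^2/\sigma_j^2),\qquad w_j=\min(1,\sigma_j^2/\lambda^2),\qquad H_l=H-h_l\theta_l^2 .
\]
All indices $l$, except at most one, satisfy $H_l\ge H/2$. Fix such an $l$. Define $z\in\bR^p$ by $z_l=0$ and $z_j=h_j\theta_j$ for $j\ne l$. Then
\begin{equation}\label{eq:z}
\inr{z,\theta}=H_l,\qquad\|z\|^2\le H_l,\qquad\|\Sigma z\|^2\le\lambda^2H_l .
\end{equation}
Let $v=\Sigma^{1/2}z$ and $L=e_lv^\top-ve_l^\top$. Let $\bP_t$ be the law of the sample for the problem $(e^{tL}\Sigma e^{-tL},e^{tL}\beta^*,\sigma_\xi)$.

This is a smooth family of nondegenerate Gaussian laws. Hence $\chi^2(\bP_t,\bP_0)=t^2\mathcal I+o(t^2)$, where $\mathcal I$ is the Fisher information at $t=0$. Adding the contributions of the inputs and of the labels,
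\begin{align*}
\frac{\mathcal I}N&=\sum_jv_j^2\frac{(\sigma_j-\sigma_l)^2}{\sigma_j\sigma_l}+\frac{\|\Sigma^{1/2}L\beta^*\|^2}{\sigma_\xi^2}\\
&=\sigma_l\Big[\sum_jz_j^2\Big(\frac{\sigma_j}{\sigma_l}-1\Big)^2+\frac{\inr{z,\theta}^2+\theta_l^2\|\Sigma z\|^2/\sigma_l^2}{\sigma_\xi^2}\Big].
\end{align*}
By \eqref{eq:z}, the sum in the bracket is at most $H_l(1+\lambda^2/\sigma_l^2)\le2H_l/w_l$. Since $\lambda^2/\sigma_l^2=h_l/w_l$, the other term is at most
\[
\frac{H_l(H_l+h_l\theta_l^2/w_l)}{\sigma_\xi^2}\le\frac{H_lH}{w_l\sigma_\xi^2}\le\frac{H_l}{w_l}.
\]
Thus $\mathcal I\le3N\sigma_lH_l/w_l$.

Let $\mu=\bE_0\bar\beta$. By equivariance, $\bE_t\bar\beta=e^{tL}\mu$, so $\bE_t\bar\beta_l-\bE_0\bar\beta_l=t\inr{v,\mu}+o(t)$. The Cauchy--Schwarz inequality gives
\[
(\bE_t\bar\beta_l-\bE_0\bar\beta_l)^2\le\mathrm{Var}_0(\bar\beta_l)\,\chi^2(\bP_t,\bP_0).
\]
Letting $t\to0$, we obtain $\inr{v,\mu}^2\le\mathcal I\,\mathrm{Var}_0(\bar\beta_l)$.

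Since $\|\Sigma^{1/2}\mu-\theta\|^2\le\cE<H/8$, \eqref{eq:z} gives
\[
\inr{v,\mu}=\inr{z,\Sigma^{1/2}\mu}\ge\sqrt{H_l}\big(\sqrt{H_l}-\sqrt{H/8}\big)\ge\sqrt{H_lH/8}.
\]
Therefore $\sigma_l\mathrm{Var}_0(\bar\beta_l)\ge Hw_l/(24N)$. Summing over the admissible $l$ yields $\cE\ge H(d(\lambda)-1)/(24N)$. \qed

\section{Proofs of Theorem~\ref{th:match} and of its consequences}\label{sec:rest}

\subsection{Proof of Theorem~\ref{th:match}}
Write $R=R^\orb_{N_0}$. If $\lambda_N>0$, then $d(\lambda_N)=N/8\ge2N_0+2$. If $\lambda_N=0$, then $H(\lambda_N)=0$. In both cases Theorem~\ref{th:lower} gives
\begin{equation}\label{eq:floor}
H(\lambda_N)\le2R .
\end{equation}
Fix $\lambda'\ge0$, and let $b$ be the value at $\lambda'$ of the expression defining $b_N$. Note that $b\ge\sigma_\xi^2/N$. Put
\[
\lambda''=\max\{\lambda\in[0,\lambda']:H(\lambda)\le\sigma_\xi^2\},\qquad\lambda=\lambda''\vee\lambda_N .
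\]
We bound the three terms of \eqref{eq:rate} at this $\lambda$.

For the first term, $A(4\lambda)\le A(4\lambda')+16H(\lambda_N)\lesssim b+R$.

For the third term, suppose first that $\lambda=\lambda_N$. Then $H(\lambda)d(\lambda)/N\le R$ by \eqref{eq:floor}. Otherwise $\lambda=\lambda''>0$ and $H(\lambda)\le\sigma_\xi^2$. Item 2 of Theorem~\ref{th:lower}, together with $d(\lambda)\le N$, then gives
\[
H(\lambda)\frac{d(\lambda)}N\le\frac{\sigma_\xi^2}N+H(\lambda)\frac{(d(\lambda)-1)_+}{N}\le b+24R .
\]

For the second term, suppose first that $\lambda''=\lambda'$. Then $k(\lambda)\le k(\lambda')\wedge N$, so the term is at most $b$. Otherwise $\sigma_\xi^2=H(\lambda'')\le H(\lambda)$. The term is then at most $b+H(\lambda)d(\lambda)/N$, which we have just bounded.

Taking the infimum over $\lambda'$ completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:opt}}
Item 1 follows from Theorem~\ref{th:upper}, by taking $\lambda=\lambda_N$ in \eqref{eq:rate}, and from \eqref{eq:floor}.

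For the other items we use a standard bound. Suppose that $\Theta$ contains every $\beta\in\Span(e_1,\dots,e_k)$ with $\|\Sigma^{1/2}\beta\|^2\le a$. Then, for every sample size $N'$,
\begin{equation}\label{eq:assouad}
R_{N'}(\Theta)\gtrsim\min(a,\sigma_\xi^2k/N').
\end{equation}
To see this when $\sigma_\xi>0$, consider the hypercube $\theta=\delta\sum_{j\le k}\pm e_j$ with $\delta^2=\min(a/k,\sigma_\xi^2/(4N'))$. Neighbouring vertices are at Kullback--Leibler divergence $2N'\delta^2/\sigma_\xi^2\le1/2$. Assouad's lemma \cite[Theorem 2.12]{Tsy09} then gives a risk $\gtrsim k\delta^2$.

For item 2, let $a_k=A(4\sigma_k)$. The set $\Theta(\beta^*)$ satisfies the hypothesis of \eqref{eq:assouad} with $a=a_k$, for every $k$. Let $k_1$ be the largest $k\le p$ with $a_k\ge\sigma_\xi^2k/N$. It exists because $a_1=\|\theta\|^2$. By \eqref{eq:assouad},
\[
R_{N_0}(\Theta(\beta^*))\gtrsim\sigma_\xi^2k_1/N .
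\]
Take $\lambda=\sigma_{k_1+1}$, with $\sigma_{p+1}=0$. Then $k(\lambda)\le k_1$ and $A(4\lambda)\le\sigma_\xi^2(k_1+1)/N$. So $b_N\lesssim\sigma_\xi^2k_1/N$. Since $R^\orb_{N_0}\le R_{N_0}(\Theta(\beta^*))$, Theorem~\ref{th:match} gives the claim.

For item 3, the first inequality holds because the risk of $\hat\beta$ is invariant under rotations of the problem. The second is Theorem~\ref{th:upper}. For the third, repeat the argument above with $a_k=\phi(\sigma_k)$, using that $A(4\sigma_k)\le K\phi(\sigma_k)$ for $\beta^*\in\Theta_\phi$. \qed

\subsection{Proofs of Proposition~\ref{prop:shrink} and Corollary~\ref{cor:dom}}
Consider an estimator based on $N'$ observations that is linear in $y$, say $\Sigma^{1/2}\tilde\beta=Cy$ with $C=C(\bX)$. Let $Z=\bX\Sigma^{-1/2}$ have columns $z_1,\dots,z_p$, and assume that $\bE[CZ]=\diag(w_j)$. If $C_j$ is the $j$-th row of $C$, then $w_j^2=(\bE\inr{C_j,z_j})^2\le N'\,\bE\|C_j\|^2$. Hence
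\begin{equation}\label{eq:linear}
\cE_{N'}(\tilde\beta)=\bE\|(CZ-I)\theta\|^2+\sigma_\xi^2\bE\|C\|_{HS}^2\ge\sum_j(1-w_j)^2\theta_j^2+\frac{\sigma_\xi^2}{N'}\sum_jw_j^2 .
\end{equation}
For a spectral method, $\bE\psi(\hat\Sigma)$ is diagonal, because the law of the design is invariant under sign changes of coordinates. So \eqref{eq:linear} applies with $1-w_j=\bE\psi(\hat\Sigma)_{jj}$.

\paragraph{Proof of Proposition~\ref{prop:shrink}.}
For a shrinkage method, $\psi(\hat\Sigma)\succeq I-\Pi$, where $\Pi$ projects onto the span of the inputs. If $\lambda>0$ and $d_1(\lambda)\ge2N'+2$, Lemma~\ref{lem:proj} with $\mu_j=\sigma_j$ gives
\begin{equation}\label{eq:shrink}
1-w_j\ge\lambda/(\lambda+\sigma_j)\ge\tfrac12\min(1,\lambda/\sigma_j).
\end{equation}
Insert this in \eqref{eq:linear} with $N'=N$. \qed

\paragraph{Proof of Corollary~\ref{cor:dom}.}
The estimator $\tilde\beta$ is equivariant, so its risk is at least $R^\orb_{N_0}$. By Theorems~\ref{th:upper} and~\ref{th:match}, it remains to show that its risk is $\gtrsim b_N$. We will find $\lambda$ such that
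\[
1-w_j\gtrsim1\quad\text{if }\sigma_j\le4\lambda,\qquad\qquad w_j\gtrsim1\quad\text{if }j\le k(\lambda)\wedge(N_0/2).
\]
Then \eqref{eq:linear} gives a risk $\gtrsim A(4\lambda)+\sigma_\xi^2\min(1,k(\lambda)/N_0)$. This is $\gtrsim b_N$, because $k(\lambda)=0$ implies $A(4\lambda)=\|\theta\|^2\ge\sigma_\xi^2/N$.

For SGD, $1-w_j=\prod_i(1-\eta_i\sigma_j)$. This lies between $e^{-2\sigma_j/\lambda}$ and $e^{-\sigma_j/\lambda}$ for $\lambda=1/\sum_i\eta_i$, so both requirements hold.

For the spectral methods of item 1, let $\lambda$ be the smallest number with $\lambda\ge u$ and $d_1(\lambda)\le2N_0+2$. If $\lambda=u$, Jensen's inequality gives $1-w_j\ge\bE(e^{-2\hat\Sigma/u})_{jj}\ge e^{-2\sigma_j/\lambda}$. Otherwise $d_1(\lambda)=2N_0+2$ and \eqref{eq:shrink} applies. This proves the first requirement.

Now let $j\le k(\lambda)\wedge(N_0/2)$. By the Sherman--Morrison formula,
\[
w_j\ge\bE\big(\hat\Sigma(\hat\Sigma+uI)^{-1}\big)_{jj}=\bE\frac{\sigma_j\inr{z_j,B^{-1}z_j}}{1+\sigma_j\inr{z_j,B^{-1}z_j}},\qquad B=\sum_{l\ne j}\sigma_lz_lz_l^\top+N_0uI .
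\]
Let $x$ be the component of $z_j$ orthogonal to $z_1,\dots,z_{j-1}$. By the Cauchy--Schwarz inequality, $\inr{z_j,B^{-1}z_j}\ge\|x\|^4/\inr{x,Bx}$. Given $z_1,\dots,z_j$, the mean of $\inr{x,Bx}$ is
\[
\|x\|^2\Big(\sum_{l>j}\sigma_l+N_0u\Big)\le\|x\|^2\sigma_j\big(d_1(\lambda)+N_0\big)\le\|x\|^2\sigma_j(3N_0+2),
\]
where we used $\sigma_j>\lambda\ge u$. Jensen's inequality gives $w_j\ge\bE[\|x\|^2/(\|x\|^2+3N_0+2)]$. This is $\gtrsim1$, since $\|x\|^2$ is a chi-squared variable with at least $N_0/2$ degrees of freedom. \qed

\subsection{Proof of Corollary~\ref{cor:power}}
Constants may now depend on $\alpha$ and $s$. Put
\[
k_1=(N/\sigma_\xi^2)^{1/(\alpha s+1)},\qquad k_2=\sigma_\xi^{-1/\alpha}.
\]
Both lie in $[1,\infty]$. The first term of \eqref{eq:power} equals $k_1^{-\alpha s}$ and the second equals $k_2^{1-2\alpha}/N$. When $\sigma_\xi>0$, they also equal $\sigma_\xi^2k_1/N$ and $\sigma_\xi^2k_2/N$.

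\paragraph{Upper bound.}
For $\beta^*\in\Theta_s$, real $k\ge1$ and $\lambda=k^{-\alpha}$, we have $A(4\lambda)\lesssim k^{-\alpha s}$, $H(\lambda)\le k^{-\alpha(s\wedge2)}$ and $d(\lambda)\lesssim k$. So there is $c>0$ such that, for $1\le k\le cN$,
\[
r_N^2\lesssim k^{-\alpha s}+\sigma_\xi^2k/N+k^{1-\alpha(s\wedge2)}/N .
\]
Take $k=\min(cN,k_1\vee k_2)$. The first two terms are bounded by \eqref{eq:power}. If $s\le2$, the last term is $\lesssim k^{-\alpha s}$. If $s>2$, it is $\lesssim k_2^{1-2\alpha}/N+N^{-2\alpha}$. In the remaining case $cN<1$, it suffices to note that $r_N^2\lesssim1$.

\paragraph{Lower bound.}
For the third term, apply item 1 of Theorem~\ref{th:lower} with $\lambda=\sigma_{2N+2}$. Take $\theta=e_1$ if $s\ge2$, and $\theta=\lambda^{s/2}e_{2N+2}$ if $s<2$.

The first term is at most the third if $k_1>N$. Otherwise it follows from \eqref{eq:assouad} with $k=\lfloor k_1\rfloor$ and $a=\sigma_k^s$.

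The second term is at most the third if $k_2>N$. Otherwise take $\theta=e_1$ and $\lambda=\sigma_\xi$. Then $H(\lambda)=\sigma_\xi^2$, and the indices $2\le j\le2k_2$ show that $d(\lambda)-1\gtrsim k_2$. Item 2 of Theorem~\ref{th:lower} gives a risk $\gtrsim\sigma_\xi^2k_2/N$. \qed

\section{Auxiliary results}\label{sec:aux}

\begin{Lemma}\label{lem:gauss}\leavevmode
\begin{enumerate}
\item Let $\hat C$ be the empirical covariance of $a$ independent $\cN(0,C)$ vectors, with $\|C\|\le1$ and $\Tr C\le a$. Then $\|\hat C-C\|$ has $L^{32}$ norm $\lesssim\sqrt{(\Tr C+1)/a}$.
\item Let $\Gamma$ be an $a\times b$ standard Gaussian matrix with $a\ge200$ and $b\le2a/3$. Then $\|\Gamma\|/\sqrt a$ and $\sqrt a/s_{\min}(\Gamma)$ have $L^{32}$ norms $\lesssim1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By \cite[Corollary 2]{KL17}, for $x\ge1$ and with probability at least $1-e^{-x}$,
\[
\|\hat C-C\|\lesssim\sqrt{(\Tr C+x)/a}+(\Tr C+x)/a .
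\]
By \cite[Proposition 10.4]{HMT11}, for $x\ge1$ and $a\ge b+4$,
\[
\bP\Big(\frac1{s_{\min}(\Gamma)}\ge\frac{e\sqrt a\,x}{a-b+1}\Big)\le x^{-(a-b+1)} .
\]
Integrate these tails. The bound on $\|\Gamma\|$ is item 1 with $C=I_b$.
\end{proof}

The next lemma is a one-sided bound that holds for every spectrum. Two-sided approximations under a stable rank condition are given in \cite{DLLM20}.

\begin{Lemma}\label{lem:proj}
Let $\mu_1,\dots,\mu_p,v>0$ satisfy $\sum_j\min(1,\mu_j/v)\ge2N+2$. Let $\Pi$ be the projector onto the span of $N$ independent $\cN(0,\diag(\mu_j))$ vectors. Then $\bE(I-\Pi)$ is diagonal, with $j$-th entry at least $v/(v+\mu_j)$.
\end{Lemma}
\begin{proof}
The matrix is diagonal by invariance under sign changes. Write the data matrix as $Z\diag(\mu_j)^{1/2}$, where $Z$ has standard Gaussian columns $z_l\in\bR^N$. Put $B=\sum_{l\ne j}\mu_lz_lz_l^\top$. By the Sherman--Morrison formula and Jensen's inequality,
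\[
\bE(1-\Pi_{jj})=\bE\frac1{1+\mu_j\inr{z_j,B^{-1}z_j}}\ge\frac1{1+\mu_j\bE\Tr B^{-1}} .
\]
Choose $w_l\in[0,\min(1,\mu_l/v)]$ with $\sum_{l\ne j}w_l=2N+1$. Then $B\succeq v\sum_{l\ne j}w_lz_lz_l^\top$. The vector $w$ is a convex combination of $0/1$ vectors with exactly $2N+1$ ones. The function $w\mapsto\bE\Tr(\sum_lw_lz_lz_l^\top)^{-1}$ is convex. At each such $0/1$ vector it equals $N/(2N+1-N-1)=1$, by the formula for the mean of an inverse Wishart matrix. Hence $\bE\Tr B^{-1}\le1/v$.
\end{proof}

We include the following standard oracle inequality for completeness.

\begin{Lemma}\label{lem:select}
Let $u_1,\dots,u_q\in\bR^n$ be fixed orthonormal vectors with $q\le n/3$. Let $y_2=f+\eta$, where $f\in\Span(u_a)$ and $\eta\sim\cN(0,\nu I_n)$. Define $\hat k$ as in Definition~\ref{def:est}. Then, for $1\le k\le q$,
\[
\bE\|\Pi_{\hat k}y_2-f\|^2\lesssim\|f-\Pi_kf\|^2+\nu k .
\]
\end{Lemma}
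\begin{proof}
Let $y_a,f_a,\eta_a$ be the coordinates along $u_a$. Put $\tau=8\hat s^2$ and $B=\sum_{a>k}f_a^2$. The loss is
\[
\ell=\sum_{a\le\hat k}\eta_a^2+\sum_{a>\hat k}f_a^2 ,
\]
and $\hat k$ maximizes $l\mapsto\sum_{a\le l}(y_a^2-\tau)$.

If $\hat k\le k$, then $\sum_{\hat k<a\le k}y_a^2\le\tau k$. Hence $\ell\le B+2\tau k+2\sum_{a\le k}\eta_a^2$.

If $\hat k>k$, then $0\le\sum_{k<a\le\hat k}(y_a^2-\tau)\le2B+\sum_{k<a\le\hat k}(2\eta_a^2-\tau)$. Hence
\[
\ell\le3B+\sum_{a\le k}\eta_a^2+S,\qquad S=\max_{k\le l\le q}\ \sum_{k<a\le l}(3\eta_a^2-\tau)\ge0 .
\]
The variable $\tau$ has the law of $8\nu\chi^2_{n-q}/(n-q)$ and is independent of $(\eta_a)_{a\le q}$. Thus $\bE\tau=8\nu$ and $\bP(\tau<4\nu)\le e^{-cn}$ for an absolute constant $c>0$. Finally,
\[
\bE S\le\nu\sum_{l\ge1}\bE(3\chi_l^2-4l)_++3q\nu e^{-cn}\lesssim\nu .\qedhere
\]
\end{proof}

\end{document}
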